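\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,bm,cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Am}{\bm{A}}
\newcommand{\Bm}{\bm{B}}
\newcommand{\Dm}{\bm{D}}
\newcommand{\Hm}{\bm{H}}
\newcommand{\Id}{\bm{I}}
\newcommand{\Jm}{\bm{J}}
\newcommand{\Qm}{\bm{Q}}
\newcommand{\Rm}{\bm{R}}
\newcommand{\Sm}{\bm{S}}
\newcommand{\Um}{\bm{U}}
\newcommand{\Vm}{\bm{V}}
\newcommand{\Wm}{\bm{W}}
\newcommand{\Lm}{\bm{\Lambda}}
\newcommand{\uv}{\bm{u}}
\newcommand{\ct}{\mathsf{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Cs}{\mathcal{C}^{\mathrm{sum}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Short Proof of the High-SNR Capacity Bounds\\ under Transmit Correlation Diversity}
\author{Claude}
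\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gaussian MIMO broadcast channel (BC) has transmit correlation diversity when its users fall into groups with mutually orthogonal covariance eigenspaces. Nam, Caire, Ko, and Ha bounded the high-SNR ergodic sum capacity of this channel, with separate arguments for systems having more users than antennas and for the remaining ones. In this paper, we give one short proof for both cases. A singular value decomposition of the white fading matrix splits the sum rate exactly into a fading term, a correlation term, and a power term. The first is computed by Gram--Schmidt orthogonalization, and the other two are bounded by the concavity of the logarithm. No high-SNR equivalence between channels, eigenvalue inequality for matrix sums, or result of random matrix theory is invoked. The lower bounds turn out to hold at every SNR, and one of them is improved. Bounds for large systems and for pilot-aided systems follow as consequences.
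\end{abstract}

\begin{IEEEkeywords}
Broadcast channel, ergodic sum capacity, power offset, transmit antenna correlation.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}

Correlation between transmit antennas usually costs power in a multiple-antenna (MIMO) link at high signal-to-noise ratio (SNR) \cite{Loz05}. The same is true of a broadcast channel (BC) with many users who all share one covariance matrix \cite{Aln09}. The picture changes when the users have different covariances. Joint spatial division and multiplexing \cite{Nam12,Adh13} sorts them into groups with nearly orthogonal eigenspaces, so that each group can be trained and served in a space of reduced dimension. Nam, Caire, Ko, and Ha \cite{Nam15}, building on \cite{Nam14}, studied the capacity limits of this \emph{transmit correlation diversity}. Later work has considered multicell networks with random eigenspaces \cite{Nam18} and groups with overlapping eigenspaces \cite{Zha21}.

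The main capacity theorem of \cite{Nam15}, its Theorem~1, bounds the ergodic sum capacity at high SNR from both sides. The large system and pilot-aided bounds of that paper are derived from it. Its proof \cite[App.~A]{Nam15} has two branches and draws on: 1) receiver cooperation, with the asymptotic optimality of uniform power in the cooperative channel; 2) the high-SNR equivalence of the BC and a point-to-point channel \cite{Cai03}; 3) the fact that correlation harms that point-to-point channel; 4) Fiedler's inequality for the determinant of a sum of Hermitian matrices \cite{Fie71}; and 5) the expected log-determinant of a Wishart matrix \cite[Thm.~2.11]{Tul04}. The passage from limits for a fixed channel to limits of expectations is left implicit. We know of no simpler proof in the literature.

In this paper, we prove the whole theorem without citing any of these results. We start where \cite{Nam15} does, from the dual multiple-access channel (MAC) expression of the sum capacity. A single identity, (\ref{eq:split}) below, writes the sum rate as three terms that separate the effects of fading, correlation, and power allocation. It holds at every SNR and for any numbers of users and antennas. Each term then takes a few lines, and the two cases of the theorem are told apart only in the final substitution. The complete proof is Appendix~\ref{app:main}.

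The tools are classical, and our contribution is the reduction to them. The Gram--Schmidt computation is the usual derivation of the law of a Wishart determinant, whose complex case is due to Goodman \cite{Goo63}. Our upper bound on the power term is the water-filling formula \cite{Tel99} with the positivity constraints dropped. Lee and Jindal \cite{Lee07} discuss the optimality of uniform power at high SNR, and note that a BC with more users than antennas lies between two cooperative channels. Our lower bound on the correlation term is a form of Peierls' trace inequality (see \cite{Car10}). Exact power offsets of correlated point-to-point channels are given in \cite{Loz05}, and closely related estimates of Gaussian log-determinants appear, in another context, in \cite[App.~A]{Per26}.

Section~\ref{sec:pre} fixes the model. Section~\ref{sec:power} states the main theorem and its large system consequence, and Section~\ref{sec:pilot} accounts for the cost of training. Section~\ref{sec:con} concludes.

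\emph{Notation}: For a matrix $\Am$, we write $\Am^\ct$, $\Am^+$, $\tr\Am$, and $|\Am|$ for its conjugate transpose, pseudo-inverse, trace, and determinant. The relation $\Am\succeq\Bm$ means that $\Am-\Bm$ is positive semidefinite. The symbol $\log$ stands for the binary logarithm, $\gamma$ for Euler's constant, and $\CN$ for the circularly symmetric complex Gaussian law. AM--GM is the inequality between the arithmetic and geometric means.

\section{Preliminaries}
\label{sec:pre}

\subsection{System Model}

A base station with $M$ antennas serves $K$ single-antenna users over the channel $\bm{y}=\Hm^\ct\bm{x}+\bm{z}$, where $\Hm$ is $M\times K$ and $\bm{z}\sim\CN(\bm{0},\Id)$. The transmit power in each fading block is at most $P$, and channel state information (CSI) is perfect. By uplink--downlink duality \cite{Vis03,VT03}, the ergodic sum capacity is
\begin{align}\label{eq:cap}
  \Cs(P)=\E\Big[\max_{\Sm}\,\log\big|\Id+\Hm\Sm\Hm^\ct\big|\Big]
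\end{align}
where the maximum is over diagonal $K\times K$ matrices $\Sm\succeq\bm{0}$ with $\tr\Sm\le P$. This formula is the only information-theoretic fact we use.

\subsection{Transmit Correlation Diversity}

The users form $G$ groups of size $K'=K/G$. Those in group $g$ have independent Rayleigh fading channels with the common covariance $\Rm_g=\Um_g\Lm_g\Um_g^\ct$ of rank $r=M/G$. Here $\Um_g$ has $r$ orthonormal columns, $\Lm_g=\diag(\lambda_{g,1},\dots,\lambda_{g,r})$ with $\lambda_{g,1}\ge\dots\ge\lambda_{g,r}>0$, and $\tr\Lm_g=M$.

\begin{defi}[Unitary Structure \cite{Nam12,Nam15}]
The groups have the unitary structure if $\Um=[\Um_1,\dots,\Um_G]$ is a unitary matrix.
\end{defi}

Put $\Lm=\diag(\Lm_1,\dots,\Lm_G)$ and $\Wm=\diag(\Wm_1,\dots,\Wm_G)$, where the $\Wm_g$ are independent $r\times K'$ matrices with i.i.d.\ $\CN(0,1)$ entries. Then $\Hm=\Um\Lm^{1/2}\Wm$, and the unitary structure gives
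\begin{align}\label{eq:gram}
  \Hm^\ct\Hm=\Wm^\ct\Lm\Wm .
\end{align}
Knowing the effective channels $\Lm_g^{1/2}\Wm_g$ is the same as knowing $\Hm$. The determinant in (\ref{eq:cap}) factors over the groups, so (\ref{eq:cap}) is the quantity studied in \cite[Sec.~II-C]{Nam15}. Throughout, we let
\[
  n=\min\{r,K'\},\qquad m=\max\{r,K'\},\qquad N=nG=\min\{M,K\}.
\]
The eigenvalues $\lambda_{g,i}$ have arithmetic mean $G$. Their geometric mean is $\bar\lambda=|\Lm|^{1/M}\le G$.

\section{Bounds on the Power Gain of MIMO BC}
\label{sec:power}

\subsection{High-SNR Analysis}

For integers $x\ge y\ge1$, define as in \cite{Nam15}
\begin{align}\label{eq:kappa}
  \kappa(x,y)=yG\Bigg(-\gamma+\sum_{\ell=2}^{x}\frac1\ell+\frac{x-y}{y}\sum_{\ell=x-y+1}^{x}\frac1\ell\Bigg)\log e .
\end{align}
The following is \cite[Thm.~1]{Nam15} in a slightly stronger form.

\begin{thm}\label{thm:main}
Assume perfect CSI and the unitary structure, and let $P>0$. If $r<K'$, then
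\begin{align}\label{eq:case1}
  M\log\frac{r}{K'}\;\le\;\Cs(P)-\Big(M\log\frac PM+\sum_{g=1}^G\log|\Lm_g|+\kappa(K',r)\Big)\;\le\;\delta(P).
\end{align}
If $r\ge K'$, then
\begin{align}\label{eq:case2}
  \sum_{g=1}^G\sum_{i=1}^{K'}\log\frac{\lambda_{g,r-i+1}}{G}\;\le\;K\log\frac{\bar\lambda}{G}\;\le\;\Cs(P)-\Big(K\log\frac{P}{K'}+\kappa(r,K')\Big)\;\le\;\delta(P).
\end{align}
In both cases, $\delta(P)=N\,\E\log\big(1+P^{-1}\tr(\Hm^\ct\Hm)^+\big)$ tends to zero as $P\to\infty$.
\end{thm}

\begin{IEEEproof}
The proof is given in Appendix~\ref{app:main}.
\end{IEEEproof}

The lower bounds carry no $o(1)$ term. Moreover, the bound $K\log(\bar\lambda/G)$ in (\ref{eq:case2}) is strictly larger than the one of \cite{Nam15}, to its left, whenever $r>K'$ and some $\Lm_g$ is not a multiple of the identity.

\begin{rem}
For $r\ge K'$, the upper bound is obtained in \cite[App.~A]{Nam15} by replacing $\Lm_g$ with $G\Id$ inside a determinant. That step is valid only on average. For instance, if $r=2$, $K'=1$, $\lambda_{g,1}>G$, and $\Wm_g$ is close to the first coordinate vector, the replacement lowers the determinant. Inequality (\ref{eq:rho}) below is the averaged statement that is needed.
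\end{rem}

\begin{rem}
The proof sees $\Hm$ only through (\ref{eq:gram}), and its general bounds (\ref{eq:rho}) and (\ref{eq:master}) hold for any positive definite $\Lm$ of order $rG$. They therefore cover the tall unitary structure, where $M\ge rG$ and $\Um^\ct\Um=\Id$, with $N=nG$. They also cover eigenspaces that are merely linearly independent, with $\Lm^{1/2}\Um^\ct\Um\Lm^{1/2}$ in place of $\Lm$.
\end{rem}

\subsection{Large System Analysis}

We next fix $G$ and $\mu=M/K$ and let $M$ grow. Assume that, for some fixed $\epsilon>0$,
\begin{align}\label{eq:eps}
  \lambda_{g,i}\ge\epsilon G\qquad\text{for all } g,i.
\end{align}
Since $\lambda_{g,1}\ge G$, this follows from the condition $\lambda_{\min}/\lambda_{\max}\ge\epsilon$ of \cite{Nam15}. For $\beta\ge1$, put
\[
  \Phi_\beta(P)=\log\frac{\beta P}{e}+(\beta-1)\log\frac{\beta}{\beta-1}
\]
where the last term is zero at $\beta=1$.

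\begin{thm}\label{thm:large}
Assume perfect CSI, the unitary structure, and (\ref{eq:eps}). With $\beta=\max\{\mu,1/\mu\}$,
\begin{align}
  \liminf_{M\to\infty}\bigg(\frac{\Cs(P)}{N}-\log\frac{\min\{\mu,1\}\,\bar\lambda}{G}\bigg)&\ge\Phi_\beta(P),\label{eq:large1}\\
  \limsup_{M\to\infty}\frac{\Cs(P)}{N}&\le\Phi_\beta(P)+o(1)\label{eq:large2}
\end{align}
where $o(1)$ depends only on $P,\mu,\epsilon$ and vanishes as $P\to\infty$.
\end{thm}

\begin{IEEEproof}
The proof is given in Appendix~\ref{app:large}.
\end{IEEEproof}

As $\bar\lambda\ge\lambda_{\min}$, this contains \cite[Thm.~2]{Nam15}.\footnote{In the displayed statement there, the two terms of $\Phi_\beta$ should be subtracted together, as they are in its proof. We use upper and lower limits because the hypotheses do not force the eigenvalue distribution to converge.}

\section{Bounds for Pilot-Aided MU-MIMO Systems}
\label{sec:pilot}

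In pilot-aided system I of \cite{Nam15}, the base station retains $q\le r$ eigenmodes per group. All groups are trained at once during $q$ of the $T_c\ge2$ symbols of a fading block, and the resulting CSI is taken to be perfect. The sum rate $\Cs_{\mathrm{p1}}(P)$ is thus $1-q/T_c$ times the capacity (\ref{eq:cap}) of the channel restricted to the retained eigenmodes.

By (\ref{eq:master}), applied with $q$ in place of $r$, the multiplexing gain of this system is $G\min\{q,K'\}(1-q/T_c)$. It is largest at $q^*=\min\{r,K',\lfloor T_c/2\rfloor\}$, where, with $M^*=q^*G$, it equals
\[
  M^*\Big(1-\frac{M^*}{T_cG}\Big)\le\frac{T_cG}{4}.
\]
Equality holds if $T_c$ is even and $\min\{r,K'\}\ge T_c/2$. This is the $G$-fold gain over the value $T_c/4$ for $G=1$ found in \cite{Nam15}. The constant term can be bounded uniformly in $G$, as follows.

\begin{thm}\label{thm:pilot}
Assume the unitary structure and (\ref{eq:eps}). Let $q=q^*$, and let $\lambda^*$ be the geometric mean of the $M^*$ retained eigenvalues. Then, for all $G$ and $P>0$,
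\begin{align}
  \log\frac{q^*}{K'}\;\le\;\frac{\Cs_{\mathrm{p1}}(P)}{(1-q^*/T_c)M^*}-\Big(\log\frac{P}{q^*}+\log\frac{\lambda^*}{G}+\frac{\kappa(K',q^*)}{M^*}\Big)\;\le\;\eta(P)
\end{align}
where $\eta(P)$ does not depend on $G$ and vanishes as $P\to\infty$.
\end{thm}

\begin{IEEEproof}
The restricted channel has $(m,n)=(K',q^*)$ and $N=M^*$. Since $q^*\le K'$, its correlation term is exactly $\rho=M^*\log\lambda^*$. Insert these values in (\ref{eq:master}), with the remainder of Lemma~\ref{lem:unif} in Appendix~\ref{app:large}, and divide by $M^*$.
\end{IEEEproof}

When $q^*=r$, we have $\epsilon\le\lambda^*/G\le1$, and Theorem~\ref{thm:pilot} yields \cite[Thm.~3]{Nam15}. When $q^*<r$, the mean $\lambda^*$ depends on which eigenmodes are retained and can exceed $G$. In that case we keep the term $\log(\lambda^*/G)$ and do not claim the constants displayed in \cite{Nam15}.

\section{Concluding Remarks}
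\label{sec:con}

We have derived the high-SNR capacity bounds of \cite{Nam15} from one determinant identity. The identity also shows where the bounds lose. For $r\le K'$ the correlation term is known exactly, and for $r\ge K'$ the power term is known up to $o(1)$, which explains why the bounds meet at $r=K'$. For $r<K'$, the remaining gap comes entirely from the restriction to diagonal input covariances in the dual MAC. We have not tried to close that gap.

\appendices

\section{Proof of Theorem \ref{thm:main}}
\label{app:main}

Almost surely, $\Wm$ has rank $N$. Let $\Wm=\Qm\Dm\Vm^\ct$ be its thin singular value decomposition, so that $\Dm$ is positive diagonal of order $N$ and $\Qm^\ct\Qm=\Vm^\ct\Vm=\Id_N$. The matrix $\Jm=\Dm\Qm^\ct\Lm\Qm\Dm$ is positive definite, and $\Hm^\ct\Hm=\Vm\Jm\Vm^\ct$ by (\ref{eq:gram}). The rule $|\Id+\Am\Bm|=|\Id+\Bm\Am|$ gives $|\Id+\Hm\Sm\Hm^\ct|=|\Id+\Vm^\ct\Sm\Vm\Jm|$. Factoring out $|\Jm|$, we obtain
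\begin{align}\label{eq:split}
  \log\big|\Id+\Hm\Sm\Hm^\ct\big|
  =\underbrace{\log\big|\Dm^2\big|}_{\text{fading}}
  +\underbrace{\log\big|\Qm^\ct\Lm\Qm\big|}_{\text{correlation}}
  +\underbrace{\log\big|\Jm^{-1}+\Vm^\ct\Sm\Vm\big|}_{\text{power}} .
\end{align}
Only the last term depends on $\Sm$.

\emph{1) Fading.}
Each group contributes to $|\Dm^2|$ the Gram determinant of $n$ independent $\CN(\bm{0},\Id_m)$ vectors, namely the columns or the conjugated rows of $\Wm_g$. By Gram--Schmidt, this is the product of the squared distances from each vector to the span of its predecessors. Given the predecessors, the $j$th squared distance is a sum of $k=m-j+1$ independent unit exponentials. It thus has the Gamma law of shape $k$, whose natural logarithm is integrable with mean $\Gamma'(k)/\Gamma(k)=-\gamma+\sum_{\ell<k}1/\ell$. In the sum over $k=m-n+1,\dots,m$, the term $1/\ell$ occurs $\min\{n,m-\ell\}$ times. Hence
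\begin{align}\label{eq:fading}
  \E\log\big|\Dm^2\big|=G\Bigg(-n\gamma+\sum_{\ell=1}^{m-n}\frac n\ell+\sum_{\ell=m-n+1}^{m}\Big(\frac m\ell-1\Big)\Bigg)\log e=\kappa(m,n).
\end{align}

\emph{2) Correlation.}
Let $\rho=\E\log|\Qm^\ct\Lm\Qm|$. If $r\le K'$, then $\Qm$ is square, so $\rho=\log|\Lm|$. In general, choose an orthonormal basis $\uv_1,\dots,\uv_N$ of the range of $\Qm$ that diagonalizes the quadratic form of $\Lm$ on that range. Then $|\Qm^\ct\Lm\Qm|=\prod_j\uv_j^\ct\Lm\uv_j$, and each factor is a weighted average of the eigenvalues of $\Lm$. Using the concavity of the logarithm twice, we get
\[
  \sum_{j=1}^N\uv_j^\ct(\log\Lm)\uv_j\;\le\;\log\big|\Qm^\ct\Lm\Qm\big|\;\le\;N\log\Big(\frac1N\sum_{j=1}^N\uv_j^\ct\Lm\uv_j\Big).
\]
Now $\sum_j\uv_j\uv_j^\ct$ is the orthogonal projector onto the range of $\Wm$. It is block diagonal, and each $r\times r$ block has trace $n$ and a law invariant under unitary conjugation. Its mean is therefore $(n/r)\Id$. Taking expectations, with Jensen's inequality on the right, gives
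\begin{align}\label{eq:rho}
  \frac nr\log|\Lm|\;\le\;\rho\;\le\;N\log\frac{\tr\Lm}{rG}.
\end{align}

\emph{3) Power.}
The choice $\Sm=(P/K)\Id$ makes the last determinant in (\ref{eq:split}) at least $(P/K)^N$. For every admissible $\Sm$, we have $\tr(\Vm^\ct\Sm\Vm)\le\tr\Sm\le P$, so AM--GM on the eigenvalues bounds it by $\big((P+\tr\Jm^{-1})/N\big)^N$. Since $\tr\Jm^{-1}=\tr(\Hm^\ct\Hm)^+$, it follows from (\ref{eq:cap}), (\ref{eq:split}), and (\ref{eq:fading}) that
\begin{align}\label{eq:master}
  N\log\frac PK\;\le\;\Cs(P)-\kappa(m,n)-\rho\;\le\;N\log\frac PN+\delta(P).
\end{align}
For $P\ge1$, the integrand of $\delta(P)/N$ satisfies
\[
  0\le\log\big(1+P^{-1}\tr\Jm^{-1}\big)\le\log\big|\Id+\Jm^{-1}\big|=\log|\Id+\Jm|-\log|\Jm|\le(\log e)\tr\Jm-\log|\Jm| .
\]
The right side is integrable, because $\tr\Jm=\tr(\Hm^\ct\Hm)$ has finite mean and $\log|\Jm|$ is the sum of the integrable fading term and the bounded correlation term. Dominated convergence gives $\delta(P)\to0$.

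It remains to substitute in (\ref{eq:master}). If $r<K'$, then $N=M$, $\rho=\sum_g\log|\Lm_g|$, and $M/K=r/K'$, which gives (\ref{eq:case1}). If $r\ge K'$, then $N=K=K'G$ and (\ref{eq:rho}) reads $K\log\bar\lambda\le\rho\le K\log G$, which gives the last two inequalities of (\ref{eq:case2}). The first holds because, in each group, the mean of the $K'$ smallest numbers $\log\lambda_{g,i}$ is at most the mean of all $r$ of them. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:large}}
\label{app:large}

This appendix is not needed for Theorem~\ref{thm:main}. To let $M\to\infty$ before $P\to\infty$, we need a remainder in (\ref{eq:master}) that is controlled as the system grows. Let $\tau$ be the trace of the inverse Gram matrix of $n$ independent $\CN(\bm{0},\Id_m)$ vectors.

\begin{lem}\label{lem:unif}
Under (\ref{eq:eps}), the bound (\ref{eq:master}) holds with $\delta(P)$ replaced by $N\eta(P)$, where
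\[
  \eta(P)=\log\Big(1+\frac1{\sqrt P}\Big)+\E\log\Big(1+\frac{\tau}{\epsilon\sqrt P}\Big).
\]
For fixed $m,n,\epsilon$, we have $\eta(P)\to0$ as $P\to\infty$. If $m>n$, then $\E\tau=n/(m-n)$.
\end{lem}

\begin{IEEEproof}
Take the singular value decomposition of $\Wm$ block by block. Then $\Jm^{-1}+\Vm^\ct\Sm\Vm$ is block diagonal with $G$ blocks of order $n$. The $g$th blocks of $\Jm$ and $\Dm$ satisfy $\Jm_g\succeq\epsilon G\Dm_g^2$, and $\tau_g=\tr\Dm_g^{-2}$ has the law of $\tau$. Let $P_g$ be the power that $\Sm$ gives to group $g$. The $g$th block of $\Jm^{-1}+\Vm^\ct\Sm\Vm$ has trace at most
\[
  P_g+\frac{\tau_g}{\epsilon G}\le\Big(P_g+\frac{\sqrt P}{G}\Big)\Big(1+\frac{\tau_g}{\epsilon\sqrt P}\Big).
\]
Applying AM--GM within each block and then to the numbers $P_g+\sqrt P/G$, we find
\[
  \big|\Jm^{-1}+\Vm^\ct\Sm\Vm\big|\le\Big(\frac{P+\sqrt P}{N}\Big)^{N}\prod_{g=1}^G\Big(1+\frac{\tau_g}{\epsilon\sqrt P}\Big)^{n}.
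\]
This proves the first claim. The second is the dominated convergence argument of Appendix~\ref{app:main} with $G=1$ and $\Lm=\Id$. Finally, each of the $n$ diagonal entries of the inverse Gram matrix is the reciprocal of the squared distance from one vector to the span of the others. That squared distance has the Gamma law of shape $m-n+1$, so its reciprocal has mean $1/(m-n)$.
\end{IEEEproof}

Let $m,n\to\infty$ with $m/n\to\beta$, where either $\beta>1$ or $m=n$. Since $\sum_{\ell\le k}1/\ell-\ln k\to\gamma$, the definition (\ref{eq:kappa}) gives
\begin{align}\label{eq:limit}
  \log\frac Pn+\frac{\kappa(m,n)}{N}\longrightarrow\Phi_\beta(P).
\end{align}
By (\ref{eq:rho}), (\ref{eq:master}), and Lemma~\ref{lem:unif}, we also have
\[
  \log\frac{n\bar\lambda}{K'G}\;\le\;\frac{\Cs(P)}{N}-\Big(\log\frac Pn+\frac{\kappa(m,n)}{N}\Big)\;\le\;\eta(P).
\]
As $n/K'=\min\{\mu,1\}$, the left inequality and (\ref{eq:limit}) give (\ref{eq:large1}). For $\beta>1$, the right inequality gives (\ref{eq:large2}), because Jensen's inequality shows that
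\[
  \eta(P)\le\log\Big(1+\frac1{\sqrt P}\Big)+\log\Big(1+\frac{1}{(m/n-1)\epsilon\sqrt P}\Big).
\]
For $\beta=1$, put $\theta=P^{-1/4}$ and enlarge each group to $\lceil(1+\theta)r\rceil$ users. This leaves $N$ unchanged and cannot lower (\ref{eq:cap}), since the new users may be given zero power. The bounds above then yield
\[
  \limsup_{M\to\infty}\frac{\Cs(P)}{N}\le\Phi_{1+\theta}(P)+\log(1+\theta^2)+\log\Big(1+\frac\theta\epsilon\Big).
\]
Since $\Phi_{1+\theta}(P)-\Phi_1(P)=\log(1+\theta)+\theta\log(1+1/\theta)$ vanishes as $P\to\infty$, (\ref{eq:large2}) holds in this case as well. \hfill$\blacksquare$

\end{document}
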